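# Exact coupling threshold for chaos synchronization in the Hénon–Lozi circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact synchronization threshold is found for a driver and a driven copy of the two-dimensional map that joins the Hénon and Lozi systems. The threshold is obtained in closed form for the whole family, including the classical Hénon map. Above it, synchronization is uniform, exponential and tolerant of small disturbances. For bifurcation parameters from 0.4 to 1, the same threshold is shown to hold for initial errors as large as the attractor. For the circuit of Ranjan, Mishra and Madhekar, its value is 0.4519.

## I. Introduction

A chaotic system can be made to follow a copy of itself by means of a drive signal [1]. Stability on average does not make this behavior reliable. If a single orbit in the attractor is unstable transverse to the synchronized state, weak noise can cause bursts of error [2–4]. A circuit should therefore be coupled strongly enough to follow every orbit of its driver.

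The first orbit to lose stability is expected to have a low period [3,5], and thresholds are usually located by examining such orbits [6]. This gives necessary conditions only. Sufficient conditions are supplied by polytopic observer theory [7], in which the slope of the nonlinearity is treated as a parameter that varies over a known range. The two kinds of condition generally leave a gap.

In [8], two circuits realizing the map of Elhadj and Sprott [9] were coupled. A small error was observed at coupling factor 0.4, and almost none at 0.5. In this paper, a necessary and sufficient condition is proved for that scheme. To my knowledge, no exact threshold has been proved for it before, except at the Lozi end, where the problem is elementary.

The proof combines state-dependent norms with a telescoping Lyapunov term. This idea comes from Leonov's method for dimension estimates [10], and such norms have been optimized numerically for the Hénon map [11]. Leonov's Hénon bound is attained at the fixed point outside the attractor. The bound needed here must be attained at the other fixed point, and must also cover finite errors.

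## II. The map and the coupling scheme

For a bifurcation parameter $0\le\alpha_b\le1$, let
$$A=1.4\alpha_b,\qquad B=1.4-A,\qquad F(x)=A|x|+Bx^2 .$$
The map is $U(x,y)=(1-F(x)+y,\ 0.3x)$. Let $\alpha_c\in[0,1]$ be the coupling factor and $s=1-\alpha_c$. With driver state $(x_k,0.3x_{k-1})$ and driven state $(z_k,0.3u_{k-1})$, the scheme of [8] is
$$\begin{aligned}x_{k+1}&=1-F(x_k)+0.3x_{k-1},\\ z_{k+1}&=1-F(u_k)+0.3u_{k-1},\qquad u_k=(1-s)x_k+sz_k .\end{aligned}\tag{1}$$
Put $d_k=u_k-x_k$ and $w_k=(x_k+u_k)/2$. Then
$$d_{k+1}=s(-g_kd_k+0.3d_{k-1}),\tag{2}$$
where $g_k$ is the secant slope of $F$ between $x_k$ and $u_k$. It has the sign of $w_k$, and $|g_k|\le A+2B|w_k|$, with equality when $x_k$ and $u_k$ have the same sign.

Let $D=\sqrt{(1.3-A)^2+4.4}$. The map has the fixed point $P=(p,0.3p)$, where $p=2/(D+A+0.7)$, and $m=F'(p)=D-0.7$. The threshold will be
$$\boxed{\ \alpha_c^*=1-s_*,\qquad s_*=\frac1{m+0.3}=\frac1{\sqrt{(1.3-1.4\alpha_b)^2+4.4}-0.4}\ }\tag{3}$$

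Since $U$ is invertible, a state determines its past. The *operating region* $\Omega$ is the set of driver states with
$$x_j\le1.5\quad(-9\le j\le0),\qquad \max(x_{-3},\dots,x_0)\ge0 .$$
Lemma 1 below shows that $\Omega$ is compact and forward invariant. It contains a neighborhood of $P$, and hence the attractor, understood as the closure of the unstable manifold of $P$. Because $x_{k+1}\le1+0.3x_{k-1}$, every orbit that is not eventually negative enters $\Omega$.

## III. Circuit analysis

### A. The circuit

The signal ranges are bounded first. Write $x^-=\max(-x,0)$. As $A$ increases, $F$ increases on $[0,1]$ and decreases on $[1,\infty)$. Thus $1.4y^2\le F(y)\le1.4y$ on $[0,1]$, and $F(y)\ge1.4y$ for $y\ge1$. Also,
$$F(y)\le F(Y)-1.4(Y-y)\qquad(0\le y\le Y,\ Y\ge1).\tag{4}$$

**Lemma 1 (driver).** Let $x_j\le1.5$ for $j\ge-4$. Then $x_1\le1.275$, and $x_1\le1.262$ if $A\ge0.56$. Suppose also that $x_1\ge0\ge x_2$, and put $r=x_0^-$, $X=x_1-1$, $a_i=-x_{i+1}$ and $\varepsilon=1.292-a_1$.

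(a) If $A\ge0.56$, then $a_1\le1.045$, $a_2\le0.125$, and $x_3$ or $x_4$ is positive.

(b) If $A\le0.56$ and $X\le0$, then $a_1\le0.712$ and $x_3>0$.

(c) If $A\le0.56$ and $X>0$, then $|x_0|<0.567$ and $x_{-1}>0$. With $M=3.185-1.275A$,
$$X\le0.272+0.1165r+0.06Ar-F(x_0),\qquad a_1\le0.4+MX-0.3x_0,\tag{5}$$
$$\varepsilon\ge0.3468A+\begin{cases}0.02568+0.3x_0+4.459x_0^2,&x_0\ge0,\\ 4.459(r-0.0753)^2,&x_0\le0,\end{cases}\tag{6}$$
$$a_2\le F(1.292-\varepsilon)-1.381+0.15\varepsilon .\tag{7}$$
If moreover $a_2,a_3\ge0$, then $\varepsilon<0.085$, $a_3\le0.668-7.85\varepsilon-0.169A$, and $x_5>0$.

*Proof.* Write $y=x_{-1}$.

Let $A\ge0.56$. If $y\ge0.87$, then $x_{-2}<0.42$. Otherwise $F(x_{-3})\le1.03$, so $x_{-3}<0.824$ and $F(x_{-2})<0.378<F(0.42)$, a contradiction. Hence $F(y)\le1.126+r$ when $y\ge0.87$, and $y\le0.872+r/1.4$ in all cases. Since $F(r)\ge0.56r$, it follows that $\delta=1.262-x_1\ge0.345r$. By (4), $a_1\le1.045-0.53\delta$, and then $a_2\le0.125-0.44\delta$. If $a_2\ge0$, then $x_4\ge1-0.175-0.314>0$.

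Let $A\le0.56$. Part (b) follows from $F(x_0)\le1.45$, which gives $r\le1.04$.

In (c), $F(x_0)<0.3y\le0.45$. If $y\ge0.9$, then $x_{-2}<0.5$, since otherwise $x_{-3}<0.824$ and $F(x_{-2})<0.348<F(0.5)$. In this case
$$2.576y-1.185-Ay(y-1)\le F(y)\le1.15+r .$$
Here $y(y-1)\le r/2$, because $y>1$ implies $y\le(1.15+r)/1.4$. This gives the first inequality of (5), which is immediate if $y<0.9$. In particular,
$$X\le0.272+0.1165r-1.4r^2<0.275 .$$
The second inequality of (5) is the chord bound for $F$ on $[1,1.275]$. Substituting the first into the second gives (6), because the terms containing both $A$ and $x_0$ have a nonpositive sum for $|x_0|<0.567$. Next,
$$a_1-2X\le0.4+1.185(0.272+0.1165r-1.4r^2)+0.3r\le0.752 .$$
So $X\ge0.27-\varepsilon/2$, which gives (7).

Let $b(\varepsilon)$ be the right side of (7) at $A=0$. For $\varepsilon\le0.085$, one has $0.671\le b\le0.956$ and $a_2\le b-0.249A$. If $a_2\ge0$, the bound $F(y)\le1.4y^2+A/4$ yields
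$$a_3\le1.4b^2-0.6124-0.3\varepsilon-0.169A .$$
Without its last term, the right side is convex in $\varepsilon$, is below $0.668$ at $0$, and is negative at $0.085$. Larger $\varepsilon$ only lowers the bounds on $a_1$ and $a_2$. The claims on $\varepsilon$ and $a_3$ follow. Finally $F(a_3)\le0.625$, so $x_5\ge1-0.625-0.287>0$. ∎

**Lemma 2 (driven system).** Let $A\ge0.56$ and $0.32\le s\le s_*$. Let the driver start in $\Omega$, and let $|u_{-1}|,|u_0|\le1.27$. Then $-1.27\le u_k\le1.35$ always. After a uniformly bounded time, the following hold.

(a) $s(z_k+1.045)\ge-0.145$. Hence $u_k\ge-1.19$ and $w_k\ge-1.1175$.

(b) If $w_k<0$, then $x_{k+1}\ge-0.125$, $z_{k+1}\ge-0.46$ and $w_{k+1}\ge-0.224$. No three consecutive $w_k$ are negative.

(c) If $w_k\ge0$ and $w_{k\pm1}<0$, then $x_k,u_k\ge0$ and $w_k\ge0.24$.

*Proof.* One has $s_*\le0.59$, and $s_*\le0.557$ for $B\ge0.75$. Induction gives $u_{k+1}\le1.35-sF(u_k)$ and $z_{k+1}\le1.405$. Let $S_k$ be the statement that (a) holds at time $k$, and that $z_k\ge-0.46$ if $u_{k-1}<0$.

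Suppose $u_k\ge0$ with $k\ge1$. Put $r=u_{k-1}^-$ and $\delta=1.35-u_k\ge sF(r)$. Then $z_{k+1}\ge-1.287+1.4\delta-0.3r$. Maximizing over $r$ gives $s(0.3r-0.7\delta)\le(0.3-0.392s)^2/2.352$. Therefore
$$s(z_{k+1}+1.045)\ge-0.242s-\frac{(0.3-0.392s)^2}{2.352}+0.7s\delta\ge-0.145+0.224\delta .$$
This is $S_{k+1}$. If $u_{k+1}<0$, then (4) gives $z_{k+2}\ge1.405-F(1.19)\ge-0.46$, which implies $S_{k+2}$.

Suppose instead that $u_{k-1},u_k<0$, that (a) holds at $k-1$, and that $S_k$ holds. If $x_k\ge-0.125$, then $u_k\ge-0.323$ and $z_{k+1}>0$. Otherwise $x_{k-1}>0$, so $u_{k-1}\ge-0.762$, $u_k\ge-0.858$ and $z_{k+1}\ge-0.46$. In both cases $S_{k+1}$ holds. Thus $S_k$ holds at all times after the first nonnegative term of $u_1,u_2,\dots$

Before that term, $|u_{k-1}|,|u_k|\le V$ with $V\in[1.1,1.27]$ implies
$$|u_{k+1}|\le1.045+s\,(F(V)+0.3V-2.045)\le V-0.001 .$$
By convexity, only the two endpoints need checking. So, if $u$ stays negative, $|u|\le1.1$ and $z\ge-0.963$ after a bounded time. At the next $k$ with $x_k\ge0$, one has $u_k\ge-0.569$ and $z_{k+1}\ge-0.46$. The induction starts there. This proves (a).

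Let $w_k<0$. If $x_k\le0$, Lemma 1 bounds $x_{k+1}$. If $x_k>0$, then (a) and $u_k<-x_k$ give $x_k<0.541$, so $x_{k+1}>-0.125$. If $u_k<0$, then $S_{k+1}$ bounds $z_{k+1}$. If $u_k\ge0$, then $z_k\le1.405$ gives $u_k<0.588$, so $z_{k+1}>-0.46$. If $w_{k+1}<0$ also, then $|x_{k+1}|,|u_{k+1}|\le0.323$, so $w_{k+2}>0$. This proves (b).

In (c), $w_{k+1}<0$ requires $(1-s/2)F(x_k)+(s/2)F(u_k)>0.673$. If $x_k<0$, then $|x_k|\le0.125$ and $|u_k|\le0.829$, and the left side is below $0.52$. If $u_k<0$, then $|u_k|\le0.46s-(1-s)x_k$, and the left side is at most $1.4(1-s/2)\,0.46s/(1-s)<0.66$. So both are nonnegative, and one of them exceeds $0.48$. ∎

### B. Synchronization

The growth of the error at each step will be compared with an allowance whose sum telescopes.

**Scaling.** Let $0<s<s_*$, and define
$$\rho=\sqrt{s/s_*},\qquad \gamma=\sqrt{s_*/0.3},\qquad \lambda=\frac{2B}{D(D-0.1)},\qquad L(t)=\operatorname{arsinh}\frac t2,$$
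$$T(x)=\gamma(A+2B|x|),\qquad T_*=\gamma m .$$
With $d_k=(-\sqrt{0.3s})^ke_k$ and $\tau_k=\gamma g_k$, equation (2) becomes
$$e_{k+1}=\rho\tau_ke_k+e_{k-1},\qquad\text{and}\qquad \sqrt{0.3s}=\rho\exp(-L(T_*)).\tag{8}$$

Some bounds on these constants are needed. Dots denote derivatives in $A$. One has $\dot\gamma/\gamma=(1.3-A)/[2D(D-0.4)]\le0.128$. Hence $\gamma B$ decreases with $A$, and so does $T(x)$ for $|x|\ge0.7$.

- For $A\le0.56$: $\ 1.2696\le\gamma\le1.3518$, $\ 0.115\le\dot\gamma\le0.173$, and $T(x)\le1.352A+3.556|x|$.
- For $\Delta=A-0.56\ge0$: $\ 1.3517\le\gamma\le1.402$, $\ m\le1.5244$, and $0.476\le p\le0.575$.

Further,
$$-\dot\lambda=\frac2{D(D-0.1)}\left[1-\frac{B(B-0.1)}{D^2}\cdot\frac{2D-0.1}{D-0.1}\right]$$
is at least $0.132$ always, and at least $0.31$ for $\Delta\ge0$. In the latter range, $\lambda\le0.3556-0.31\Delta$.

**Norms.** For $\operatorname{Im}\zeta>0$, let $\|(e,e')\|_\zeta=|e-\zeta e'|/\sqrt{\operatorname{Im}\zeta}$ and $\hat\zeta=1/\bar\zeta$. The map $(e,e')\mapsto(\tau e+e',e)$, from $\|\cdot\|_\zeta$ to $\|\cdot\|_\omega$, has operator norm $\exp L(t)$, where
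$$t=\frac{|\tau+\hat\zeta-\omega|}{\sqrt{\operatorname{Im}\hat\zeta\,\operatorname{Im}\omega}} .\tag{9}$$
Indeed, both quadratic forms have determinant 1, so the singular values are $\sigma^{\pm1}$. Taking the trace gives $\sigma^2+\sigma^{-2}=2+t^2$.

Each step is labelled by the sign of $w_k$. A maximal run of negative steps is called a *dip*. The norm used between two steps depends on their labels:

| Labels | $+,+$ | $+,-$ | $-,-$ | $-,+$ |
|---|---|---|---|---|
| $\zeta$ | $i$ | $0.6+0.8i$ | $1.25i$ | $-0.6+0.8i$ |

A step is *lone* if both neighbors have the opposite label. Any other positive step is a *side* step if it adjoins a dip, and is *plain* otherwise. A dip of length at least two has a *first* step, a *last* step and possibly a *middle* step. *Outer* steps are introduced in Section IV.

Write $H=L(t)$. A plain step has $t=|\tau|$. Table I bounds $H$ for the other steps, when $|\tau|=T$.

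**Table I.** Growth in one step.

| Step | $t^2$ | Range of $T$ | $j$ | Bound on $H$ |
|---|---|---|---|---|
| side | $[(T-0.6)^2+0.04]/0.8$ | $[0,1.2]$ | – | $0.347$ |
| | | $[1.2,2]$ | 2 | $0.437T-0.148$ |
| | | $[2,3]$ | 2.5 | $0.3833T-0.029$ |
| | | $[3,4.6]$ | 3.5 | $0.295T+0.23$ |
| lone | $(T-1.2)^2/0.64$ | $[0,1.2]$ | 2 | $0.694-0.5T$ |
| | | $[1.2,4.6]$ | 2.5 | $0.4311T-0.325$ |
| | | $[1.2,4.6]$ | 3 | $0.375T-0.151$ |
| first | $(T-0.6)^2+0.2025$ | $[1.2,3]$ | 3 | $0.282T+0.186$ |
| | | $[3,4.6]$ | 3 | $0.297T+0.141$ |
| middle | $T^2+0.2025$ | $[1.2,3.4]$ | 3.5 | $0.258T+0.433$ |
| last | $(T-0.6)^2/0.64$ | $[0,1.2]$ | – | $0.367$ |
| | | $[1.2,4.6]$ | 1.5 | $0.577T-0.325$ |
| | | $[1.2,4.6]$ | 2 | $0.5T-0.2068$ |
| outer | $[(T-1.6)^2+1.44]/1.6$ | $[2.3,3.4]$ | 2 | $0.223T+0.02$ |
| | | $[3.4,4.6]$ | 2.5 | $0.243T-0.044$ |

The entries use the tangent bound $L(t)\le\ln j+(jt-j^2+1)/(j^2+1)$, or monotonicity of $L$ where no $j$ is given. Since $t$ is convex in $T$, each entry is verified at its two endpoints.

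The factor $\rho$ in (8) has a limited effect. For every step used below, $t=|\tau-b+iv|/q$ with real $b,v$ and $|b|\le1.5q$. The function $H(\tau)$ is $1/(2q)$-Lipschitz, and decreases away from zero only between $0$ and $b$. Hence
$$H(\rho\tau)\le H(\tau)+\tfrac34\ln(1/\rho).\tag{10}$$

**The allowance.** Let
$$R(x)=F(x)-F(p)-m(x-p)=B(x-p)^2+2Ax^- .$$
Summing (1) and (2) along bounded orbits gives
$$D\sum(x_k-p)=-\sum R(x_k)+O(1),$$
$$[1+s(D-1)]\sum d_k=-s\sum[R(u_k)-R(x_k)]+O(1).$$
With $\nu=sD/[2+2s(D-1)]$, these combine to
$$\sum\big[D(w_k-p)+(1-\nu)R(x_k)+\nu R(u_k)\big]=O(1).\tag{11}$$
Let $\nu_*=D/(4m)$ be the value of $\nu$ at $s_*$. The allowance of a step is
$$J=L(T_*)+\lambda\big[D(w-p)+(1-\nu_*)R(x)+\nu_*R(u)\big],$$
and its *cost* is $H-J$.

Put $T=T(w)$ and $\theta=1-2\nu_*$. Since $R(x)-Bx^2$ is convex, expansion about $w$ gives
$$J\ge E(T)-\pi-\ell,\qquad E(T)=L(T_*)+L'(T_*)(T-T_*)+h(T-T_*)^2,\tag{12}$$
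where
$$h=\frac{0.15(D-0.4)}{D(D-0.1)},\qquad \pi=1.4\lambda w^-,\qquad \ell=\lambda\Big(\frac{\theta R'(w)d}2-\frac{Bd^2}4\Big)\le h\theta^2(T\mp T_*)^2 .$$
The upper sign applies for $w\ge0$. One has $h\ge0.053$ always. For $\Delta\ge0$, one has $0.0579\le h\le0.0608$ and $0<\theta\le0.2704$, so that $h(1-\theta^2)\ge0.053$ as well.

The dependence on $A$ can now be removed. Replace $h$ by $0.053$ in $E$. The result decreases as $T_*$ moves toward $T$, and it exceeds $L(T)$ by less than $0.001$ when $|T-T_*|\le0.093$. The range of $T_*$ is $[1.9584\ldots,2.0604\ldots]$ for $A\ge0.56$, and $[2.0604\ldots,2.2444\ldots]$ for $A\le0.56$. Evaluating at the ends and subtracting $0.001$ gives the lower bounds
$$\min(Q_1,Q_2)\quad(A\ge0.56),\qquad \min(Q_2,Q_3)\quad(A\le0.56),\tag{13}$$
where
$$\begin{aligned}Q_1&=0.053T^2+0.1497T+0.369,\\ Q_2&=0.053T^2+0.1298T+0.409,\\ Q_3&=0.053T^2+0.0947T+0.484 .\end{aligned}$$
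Also,
$$E=L(T_*)+\lambda\,(F(w)+0.7|w|-1)\ge L(T_*)-\lambda\ge0.486,\tag{14}$$
because the derivative of $L(T_*)-\lambda$ in $A$ is at least $0.132-0.128$.

For $w<0$, write $\pi=\kappa(T-\gamma A)$ with $\kappa=1.4/[\gamma D(D-0.1)]$. Differentiation gives $\dot\kappa/\kappa\le1.45|1.3-A|/D^2\le0.31$. Two bounds follow:
$$\pi\le0.19T\quad(|w|\le1.3),\qquad \pi\le0.22(T-0.756)-0.16\Delta\quad(\Delta\ge0,\ T\le3.3).\tag{15}$$
For the first, $\pi/T\le2.6\kappa B/(1.4+1.6B)$. This quantity is below $0.1888$ at $A=0$. Its logarithmic derivative is at most $0.036$, and is negative for $A\ge0.11$. The second bound uses $\kappa\le0.22+0.052\Delta$ and $\gamma A\ge0.756+1.35\Delta$.

## IV. Results

Let $\mathcal E_k$ be the distance between the driver state and the driven state.

**Theorem.** Let $0\le\alpha_b\le1$, and let $\alpha_c^*$ be given by (3).

1. If $\alpha_c>\alpha_c^*$, there are $C,\eta_0>0$ and $q<1$ such that $\mathcal E_k\le Cq^k\mathcal E_0$ for every driver state in $\Omega$, whenever $\mathcal E_0\le\eta_0$.
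2. If also $\alpha_b\ge0.4$, the same estimate holds for every initial driven state in the box $|x|\le1.27$, $|y|\le0.38$. This box contains the attractor.
3. In both cases, sufficiently small disturbances of the driven system, of size at most $\eta$ per step, give $\limsup\mathcal E_k\le C'\eta$.
4. If $\alpha_c\le\alpha_c^*$, the conclusion of part 1 is false. If $\alpha_c<\alpha_c^*$ and the driver is at $P$, the driven states that synchronize form a set of zero area.

The case $s=0$ is trivial. In what follows, each numerical cost bound is obtained by maximizing a quadratic in $T$, formed from Table I and (12)–(15).

*Proof of part 2.* If $s\le0.32$, induction gives $|u_k|\le1.35$. Then $|g_k|\le2.755$ and $s(|g_k|+0.3)<0.98$, so (2) contracts.

Let $s\ge0.32$, and discard the bounded transient of Lemma 2. Then $0.756\le T\le3.8$, and $T\le3.3$ at negative steps.

The actual coefficient $\rho|\tau|$ lies in $[0,T]$. Except at lone positive steps, $H$ is therefore replaced by its maximum over this interval. For side, first and last steps, this maximum is the value at $\max(T,1.2)$. For lone negative steps, it is the value at $\max(T,2.4)$. At a lone positive step, Lemma 2(c) gives $\tau=T\ge1.3$, and (10) is used.

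At positive steps, $J\ge\min(Q_1,Q_2)$ and $J\ge L(T)$. The costs are at most $0$ for plain steps, $-0.13$ for side steps and $-0.26$ for lone steps.

At a negative step, with $w=-a$, one has $\ell\le0.0045(T+2.07)^2$. A second bound comes from Lemma 2(a), which gives
$$d^-\le\frac{0.145+s(1.045-a)}{1-s/2}\le1.0803-0.8368a .$$
Since $\theta|R'(w)|/2\le0.5357$, it follows that
$$\pi+\ell\le0.579\lambda+0.68\pi\le0.093+0.1496T-0.28\Delta.\tag{16}$$
The costs of negative steps are then as follows.

- A lone step with $T\le2.4$ has $H\le\ln2$. By (15) and the first bound on $\ell$, it costs at most $0.22$.
- A lone step with $2.4\le T\le3.3$ costs at most $0.259$, by (16) and the row $j=3$.
- A first step costs at most $0.30-0.28\Delta$, by (16). For $T\le1.2$, this uses $H\le0.367\le0.282T+0.186$.
- A last step has $a\le0.224$, so $\pi\le0.1116$ and $T\le1.313+0.774\Delta$. If $T\le1.2$, it costs at most $-0.1$, by (15). Otherwise the row $j=1.5$ bounds its cost by $-0.0485T^2+0.446T-0.563\le-0.06+0.25\Delta$.

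Every dip thus costs at most $0.26$, and each of its two neighbors repays $0.13$. Hence the partial sums of the costs are uniformly bounded above.

It remains to sum the allowances. Since $s\,d\nu/ds\le D/[8(D-1)]\le0.239$, one has $0\le\lambda(\nu_*-\nu)\le0.17\ln(1/\rho)$. By (11),
$$\sum_{k<N}J_k\le NL(T_*)+0.17\ln(1/\rho)\sum_{k<N}R(u_k)+O(1).$$
Here $R(u_k)\le4$ always, and $R(u_k)\le0.645$ at lone positive steps. Including (10), each step adds at most $0.86\ln(1/\rho)$. By (8),
$$|d_N|\le C\rho^{0.14N}(|d_0|+|d_{-1}|).\qquad∎$$

*Proof of part 1.* By part 2, it may be assumed that $A\le0.56$. The linearized equation is treated first, so $u=w=x$ and $\ell=0$. Where $x_k=0$, every slope in $[-A,A]$ is allowed. The norm of a matrix product is convex in each slope, so it suffices to take the slopes $\pm A$, with the corresponding labels. Dips have length at most three, and $|\tau|=T\le4.6$.

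A lone positive step or a middle step has $F(x)\ge0.612$, and hence $T>1.5$. The costs are listed in Table II.

**Table II.** Costs for $A\le0.56$.

| Step | Upper bound on the cost |
|---|---|
| plain | $0$; and $-0.07$ if $T\le1.2$ |
| side | $-0.12$; and $-0.197$ if $T\ge3.47$ |
| lone positive | $-0.24$ |
| lone negative | $0.08$ if $0.5\le T\le2.15$; $\ 0.24$ if $T\le2.75$; $\ 0.37$ if $T\le3.56$ |
| first | $0.383$ |
| middle | $0.538$ |
| last | $0$ if $T\le1.28$; otherwise $0.4T-0.494$ |

Each positive step can therefore pay $0.12$ to each adjoining dip. Shift time so that a given dip starts at $k=2$. Use the notation of Lemma 1, and write $T_k=T(x_k)$. There are three kinds of dip.

*Shallow dips* have length one and $T_2\le2.75$. Their two neighbors pay for them.

All other dips have $T_2>2.75$, since length at least two forces $F(a_1)\ge1.3$. Thus $a_1>0.77$, and Lemma 1(c) applies. In particular, step $-1$ is positive. If step 0 is negative, it is a shallow dip with $T_0\le2.15$.

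*Medium dips* are the remaining dips of length one, and those of length two with $T_3\le1.28$. In the first case $a_1<1$, so $T_2\le3.56$. A medium dip costs at most $0.383$, so a further $0.143$ must be found.

If step 0 is negative and $T_0>0.5$, its own dip leaves a surplus of $0.16$, which suffices.

Otherwise, step 0 is treated as a plain step, and is relabelled if it was negative. If relabelled, it costs at most $0.25-0.486+0.095<-0.07$. If it was positive, then $T_0\le1.2$, and it again costs at most $-0.07$. The bound on $T_0$ is clear for $x_0\le0.1$. For $x_0\ge0.1$, one has $F(x_1)\ge1.8$, so (5) gives $F(x_0)\le0.139$, and $T_0^2=\gamma^2(A^2+4BF(x_0))<1.44$.

The same identity at step 1, with $F(x_1)=1+a_1+0.3x_0$, gives
$$T_1^2\ge\gamma^2(A^2-6A+5.6)+5.5\gamma-0.6\gamma\max(0.5-\gamma A,0).$$
The right side decreases with $A$, and exceeds $3.47^2$ at $A=0.56$. So steps 0 and 1 supply a further $0.07+0.077>0.143$.

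*Long dips* have length at least two and $T_3>1.28$. The bound (7) is convex in $\varepsilon$. It gives $T_3\le3.4$ at $\varepsilon=0$, and $T_3\le1.27$ for $\varepsilon\ge0.217$. With (6) and the bound on $a_3$, this yields
$$\varepsilon<0.217,\qquad T_3\le3.4-9.8\varepsilon,\qquad T_4\le2.38-25\varepsilon\ \ \text{(for length three)}.\tag{17}$$
For a long dip, step 0 is not counted as a dip. The norms before and after it are changed to $\zeta=1+2i$ and $\zeta=-0.2+0.4i$. Three costs are affected.

*Step 1* is now an outer step of Table I. By (5), $X\ge(0.892-\varepsilon-0.3r)/M$. Also $\gamma\ge1.2696+0.115A$, $\ 2.8-A+1.784B/M\ge3.584-1.318A$, and $2\gamma B/M\le1.117$. Together with (6), these give
$$T_1\ge4.55-1.347A-1.117(\varepsilon+0.3r)\ge4.52-5\varepsilon .$$
The cost is at most $-0.053T_1^2+0.1483T_1-0.528\le-0.926+1.379\varepsilon$, by the tangent at $T=4$.

*Step $-1$* satisfies $0.3x_{-1}=X+F(x_0)\ge0.2784-0.314\varepsilon$. Thus $x_{-1}\ge0.7$, and comparison with $A=0.56$ gives $T_{-1}\ge2.86-2.4\varepsilon$. If this step follows a dip, it is an outer step and owes that dip $0.12$. Otherwise it has $t^2=[(T-1)^2+1]/2$. This is at most $1.27$ times the outer value, which raises $H$ by less than $0.12$. In either case, the tangent at $T=2.6$ bounds its cost, including any payment, by $-0.407+0.354\varepsilon$.

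*Step 0* has $t=|2.5\tau_0+1|$. By (6), $T_0\le3.9\varepsilon-0.018$ if it is positive, and $T_0\le0.71+2.9\varepsilon$ if it is negative. In these ranges $E\ge0.3899+0.1934T_0$. The cost is at most

- $0.2088+0.5566T_0$ for a positive step, using $j=3$;
- $0.7466T_0-0.391$ for a negative step with $T_0\ge0.7$, using $j=3$;
- $0.03$ for a negative step with $T_0\le0.7$, using $L(t)\le t/2$ and (14).

All three are at most $0.199+2.171\varepsilon$. If $\varepsilon<0.025$, then (6) forces $x_0<0$, $A<0.073$ and $r<0.151$, so the third case applies.

Now add these three costs, and subtract the payment of $0.12$ from the step after the dip. The amount available to the dip is at least $1.254-3.91\varepsilon$, with a further $0.169$ if $\varepsilon<0.025$.

By (17) and Table II, a dip of length two costs at most $1.249-3.92\varepsilon$. A dip of length three has $\varepsilon<0.085$ and costs at most $\max(0.921,\ 1.379-10\varepsilon)$. Both are covered.

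No surplus has been used twice, because step $-1$ of a medium or long dip is positive, and the only dip that can follow it before step 1 is a shallow one at step 0. The partial sums of the costs are therefore uniformly bounded above. By (11), $\sum_{k<N}J_k=NL(T_*)+O(1)$. By (8) and (10), every $N$-step linearized product has norm at most $C\rho^{N/4}$.

Fix $N$ for which this bound is below $1/4$. As $\mathcal E_0\to0$, the secant slopes over $N$ steps can accumulate only at slope sequences allowed above. By compactness of $\Omega$, every sufficiently small error is therefore halved in $N$ steps. Iteration completes the proof. ∎

*Proof of part 3.* The maps are locally Lipschitz. For small errors and suitable $N$, this gives $\mathcal E_{k+N}\le\mathcal E_k/2+C''\eta$, which can be iterated when $\eta$ is small. In the setting of part 2, small errors are reached within a uniform time, and this persists under small disturbances. ∎

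*Proof of part 4.* With the driver at $P$, the driven map is smooth near $P$. Its characteristic polynomial there is $\mu^2+sm\mu-0.3s$, whose value at $\mu=-1$ is $1-s/s_*$. For $s\ge s_*$ there is an eigenvalue $\mu\le-1$, which excludes the estimate of part 1.

For $s>s_*$, the point $P$ is a saddle. Its stable set is a countable union of preimages of a smooth arc under a locally bi-Lipschitz homeomorphism, and so has zero area. ∎

Some values of the threshold (3) are:

| System | $\alpha_b$ | $\alpha_c^*$ |
|---|---|---|
| Hénon map | 0 | 0.5164 |
| Circuit of [8] | 0.4 | 0.4519 |
| Lozi map | 1 | 0.4118 |

The two couplings tested in [8] lie on opposite sides of the threshold. This is consistent with the residual error seen at 0.4 and its near absence at 0.5.

For comparison, any criterion that lets the slope take arbitrary values in its range over $|x|\le1.25$ must require $s(F'(1.25)+0.3)<1$. It cannot certify a coupling below 0.66 for the circuit, or below 0.73 for the Hénon map.

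For $\alpha_b<0.4$, the theorem covers small initial errors only. Whether the same threshold holds there for large errors is left open. Robustness of the chaos itself is neither assumed nor proved.

## V. Potential applications

Equation (3) is a design rule for communication links built from these maps. Any coupling above $\alpha_c^*$ excludes bursts of desynchronization under sufficiently small channel noise or component mismatch in the receiver. For $\alpha_b\ge0.4$, the receiver also locks from any state in a box containing the attractor, so no separate acquisition stage is needed.
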